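\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof of the quasi-limit theorem for the sub-critical multitype
bisexual Galton-Watson process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fritsch, Villemonais and Zalduendo determined the long-time behaviour of a sub-critical
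multitype bisexual Galton-Watson process conditioned on survival, without assuming
irreducibility. We give a short proof of their theorem. The trace of a spectral projection
reduces the study of the peripheral spectrum to the renewal equation at a single state, and
the asymptotics are then read from a Jordan form. No decomposition into communication classes
is involved. The proof also dispenses with their continuity assumption and gives an error
term of order $1/n$.
\end{abstract}

\section{Introduction}

This note concerns the survival asymptotics of sub-critical bisexual Galton-Watson branching
processes (bGWbp). For the classical Galton-Watson process the subject goes back to
Yaglom~\cite{Yaglom}. In the bisexual model the branching property is lost, and the
corresponding results are due to Fritsch, Villemonais and Zalduendo~\cite{FVZ24}, building on
their extinction criterion~\cite{FVZ22}. Their main theorem \cite[Theorem~1.3]{FVZ24} gives
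the leading term of the law of the process at time $n$ when the process may be reducible. Our
purpose is to prove it by a direct argument; it is Theorem~\ref{thm:main} below. Their two
other theorems follow with little extra work, and we include them.

We first recall the model. Let $\NN=\{0,1,2,\ldots\}$ and $p,q\geq1$. Vectors are rows,
inequalities between them are coordinatewise, $|\cdot|$ is the $\ell^1$-norm and
$e_1,\ldots,e_p$ is the canonical basis of $\RR^p$. The data are a \textit{mating function}
$\xi:\NN^q\to\NN^p$ with $\xi(0)=0$, and i.i.d.\ copies $(V^{(k,n)})_{k,n\geq1}$ of an
integrable $p\times q$ random matrix $V$ with entries in $\NN$ and mean $\VV$. The numbers of
couples of each type evolve according to
\begin{equation}\label{eq:model}
Z_n=\xi\big(W_n(Z_{n-1})\big),\qquad\text{where}\quad
W_n(z)=\sum_{i=1}^p\sum_{k=1}^{z_i}V^{(k,n)}_{i,\cdot}.
\end{equation}
We set $X=\NN^p\setminus\{0\}$ and $K(z,y)=\PP_z(Z_1=y)$ for $z,y\in X$. Since $0$ is
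absorbing,
\[
K^nf(z)=\EE_z\big(f(Z_n)\one_{Z_n\neq0}\big)\quad\text{and}\quad K^n\one(z)=\PP_z(Z_n\neq0).
\]
A \textit{quasi-stationary distribution} (QSD) with \textit{absorption parameter} $\theta>0$
is a probability measure $\nu$ on $X$ such that $\nu K=\theta\nu$. The following two
assumptions are in force throughout.

\medskip\noindent\textbf{Assumption~(S).} For all $w,w'\in\NN^q$, we have
$\xi(w+w')\geq\xi(w)+\xi(w')$ and $|\xi(w)|\leq C(1+|w|)$, for some constant $C$.

\medskip
In particular $\xi$ is non-decreasing, and
$\fM(z)=\lim_{k\to\infty}\xi(\lfloor kz\VV\rfloor)/k$ defines a concave, positively
homogeneous map from $\RR_+^p$ to itself.

\medskip\noindent\textbf{Assumption~(P).} There is $n_0\geq1$ such that all coordinates of
$\fM^n(z)$ are positive whenever $n\geq n_0$ and $z\in\RR_+^p\setminus\{0\}$.

\medskip
As in~\cite{FVZ24}, the objects $\lambda^*$ and $\cP$ appearing in the statements are defined
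by Krause's concave Perron-Frobenius theorem (\cite{Krause}, see also
\cite[Section~4.1]{FVZ22}): there are $\lambda^*>0$, a vector $z^*$ with positive coordinates
and $|z^*|=1$, and a concave, positively homogeneous function $\cP:\RR_+^p\to\RR_+$, vanishing
only at $0$, such that $(\lambda^*)^{-n}\fM^n(z)\to\cP(z)z^*$ for all $z$. Hence $\cP$ is
super-additive and non-decreasing, $\cP\circ\fM=\lambda^*\cP$, and the ratio $\cP(z)/|z|$ lies
between the positive constants $\min_i\cP(e_i)/p$ and $\cP(1,\ldots,1)$.

Let $T_0$ be the extinction time, and set
\begin{align*}
\upsilon_0&=\inf\big\{\upsilon>0:\ \EE_z(\upsilon^{-T_0})<\infty\text{ for all }z\in X\big\},\\
\theta_0&=\sup\big\{\theta>0:\ \liminf_{n\to\infty}\theta^{-n}K^n\one(z)>0
\text{ for some }z\in X\big\}.
\end{align*}
The first statement is \cite[Theorem~1.2]{FVZ24}. It plays no role in the other two.

\begin{theorem}\label{thm:continuum}
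If $\lambda^*<1$, then $\upsilon_0\leq\lambda^*$ and every positive $\theta\in[\upsilon_0,1)$
is the absorption parameter of a QSD. These QSDs are linearly independent.
\end{theorem}

For the main theorem we fix a real number $a>1$ and add a moment condition.

\medskip\noindent\textbf{Assumption~(M).} We have $(\lambda^*)^a<\theta_0$, and the entries of
$V$ have finite moments of order~$a$.

\medskip
Set $Q=\cP^a$, so that $\inf_XQ>0$. For a function $f$ and a complex measure $\mu$ on $X$, we
write
\[
\|f\|_Q=\sup_{z\in X}\frac{|f(z)|}{Q(z)},\qquad \|\mu\|=\sum_{z\in X}|\mu(z)|\,Q(z),
\]
and we denote by $L^\infty(Q)$ and $\ell^1(Q)$ the corresponding Banach spaces. We call $K$
\textit{aperiodic} if, for each $z$, either $K^n(z,z)=0$ for all $n\geq1$, or $K^n(z,z)>0$
for all large~$n$.

\begin{theorem}\label{thm:main}
Assume that (M) holds and that $K$ is aperiodic.
\begin{enumerate}
\item[(i)] The QSDs in $\ell^1(Q)$ with absorption parameter $\theta_0$ are the convex
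combinations of finitely many of them, $\nu_1,\ldots,\nu_\ell$, with $\ell\geq1$.
\item[(ii)] There are a bounded function $j:X\to\NN$, non-negative and non-zero functions
$\eta_1,\ldots,\eta_\ell\in L^\infty(Q)$ and a constant $C$ such that, for all $n\geq1$,
$z\in X$ and $f\in L^\infty(Q)$,
\[
\Big|\theta_0^{-n}n^{-j(z)}\,\EE_z\big(f(Z_n)\one_{Z_n\neq0}\big)
-\sum_{i=1}^\ell\eta_i(z)\nu_i(f)\Big|\leq\frac Cn\,Q(z)\,\|f\|_Q.
\]
\item[(iii)] The set $E=\{z\in X:\sum_i\eta_i(z)=0\}$ is finite and supports every QSD with
absorption parameter smaller than $\theta_0$. No QSD in $\ell^1(Q)$ has absorption parameter
larger than $\theta_0$.
\item[(iv)] For every $z\in X$ such that the conditional laws
$\PP_z(Z_n\in\cdot\mid Z_n\neq0)$ are all defined, these laws converge in $\ell^1(Q)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{FVZ24}, a moment of some order $\varsigma>a$ is required, $\fM$ is assumed to be
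uniformly continuous on each open face of the unit simplex, and $C/n$ is replaced by an
unspecified sequence tending to $0$. The proviso in (iv) is implicit there. It cannot be
omitted: if $p=q=1$, $\xi(w)=w\one_{w\geq2}$ and $V$ is a Bernoulli variable, then
$\PP_1(Z_1=0)=1$.
\end{remark}

In the irreducible case we recover \cite[Theorem~1.4]{FVZ24}.

\begin{theorem}\label{thm:irreducible}
Assume that (M) holds and that $K$ is aperiodic and irreducible. Then $\ell^1(Q)$ contains
exactly one QSD $\nu$, and its absorption parameter is $\theta_0$. There is a unique
$\eta\in L^\infty(Q)$ with $K\eta=\theta_0\eta$ and $\nu(\eta)=1$, and $\inf\eta>0$. For some
$C>0$ and $\rho\in(0,1)$, all probability measures $\mu\in\ell^1(Q)$, all $f\in L^\infty(Q)$
and all $n\geq0$,
\begin{align}
\big|\theta_0^{-n}\mu K^nf-\mu(\eta)\nu(f)\big|&\leq C\rho^n\mu(Q)\|f\|_Q,\label{eq:exp}\\
\big|\EE_\mu(f(Z_n)\mid Z_n\neq0)-\nu(f)\big|&\leq C\rho^n\mu(Q)\|f\|_Q.\label{eq:cond}
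\end{align}
Moreover, $\PP_\mu(Z_n\in\cdot\mid Z_n\neq0)\to\nu$ in total variation for every probability
measure $\mu$ on $X$ with $\mu(\eta)<\infty$.
\end{theorem}

The moment condition enters through the following Lyapunov inequality, which is
\cite[Proposition~1.5]{FVZ24} without the continuity assumption.

\begin{proposition}\label{prop:lyap}
If the entries of $V$ have finite moments of order $a$, then $KQ/Q$ is bounded on $X$ and
$\limsup_{|z|\to\infty}KQ(z)/Q(z)\leq(\lambda^*)^a$.
\end{proposition}

To pass from this inequality to Theorem~\ref{thm:main}, the authors of~\cite{FVZ24} identify
$\theta_0$ by an induction over communication classes, verify the criterion of Champagnat and
Villemonais~\cite{CV23} on each dominant class, and assemble the classes by
\cite[Theorem~4.1]{CV22}. We use instead the quasi-compactness of $K$. That idea is not new:
Gosselin~\cite{Gosselin} applied it, under a Lyapunov condition, to absorbed chains on
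countable spaces. The closest recent work is that of Villemonais~\cite{Vil25}, who obtains an
expansion of the type (ii) for quasi-compact kernels on general state spaces. His proof
decomposes the state space inductively by means of $h$-transforms, and then also appeals to
\cite[Theorem~4.1]{CV22}.

The simplification offered here is that reducibility needs no treatment at all. A non-zero
projection of finite rank has non-zero trace, so every peripheral eigenvalue is a pole of some
\emph{diagonal} entry of the resolvent. Such an entry obeys the scalar renewal equation,
whatever the class structure may be. The way aperiodicity is then used is classical
\cite{Feller,VereJones}, and so is the use of the Jordan form, familiar from finite
non-negative matrices~\cite{Rothblum}. Apart from the definition of $\lambda^*$ and $\cP$, we
rely only on textbook facts: the strong law of large numbers, Riesz projections, and the fact
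that a bounded polyhedron is the convex hull of finitely many vertices.

Section~\ref{sec:large} contains a lemma on large populations, from which we deduce
Theorem~\ref{thm:continuum}. Proposition~\ref{prop:lyap} is proved in Section~\ref{sec:lyap},
Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:irreducible} in
Section~\ref{sec:irreducible}. A reader interested only in the main theorem may skip
Sections~\ref{sec:continuum} and~\ref{sec:irreducible}. The constant $C$ may change from line
to line.

\section{Large populations and application to the existence of infinitely many
quasi-stationary distributions}\label{sec:large}

\subsection{Pathwise estimates}

Let $Z^z$ be the solution of~\eqref{eq:model} started from $z$, the same variables $V^{(k,n)}$
being used for all $z$. Then $Z^z_n$, and hence $K^n\one(z)$, is non-decreasing in $z$. By the
strong law of large numbers, applied to each row of $V$, almost surely and for all $n$,
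\begin{equation}\label{eq:lln}
\frac{W_n(z)-z\VV}{|z|}\xrightarrow[|z|\to\infty]{}0,
\quad\text{and $W_n(z)$ vanishes in each coordinate where $z\VV$ does.}
\end{equation}
If $w\in\NN^q$, $y\in\RR_+^p$ and $w\leq y\VV$, then
$\xi(w)\leq\xi(kw)/k\leq\xi(\lfloor ky\VV\rfloor)/k$ for all $k\geq1$, so $\xi(w)\leq\fM(y)$.
Therefore
\begin{equation}\label{eq:upper}
w\leq y\VV\quad\Longrightarrow\quad\cP(\xi(w))\leq\lambda^*\cP(y).
\end{equation}
The next lemma is the easy half of the law of large numbers of~\cite{FVZ22}.

\begin{lemma}\label{lem:large}
For all $y\in\NN^p$ and $n\geq n_0$, we have $\PP_z(Z_n\geq y)\to1$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\liminf_kZ^{ke_i}_n/k\geq\fM^n(e_i)$ almost surely, the case
$n=0$ being trivial. Suppose that this holds at rank $n-1$, and set $x=\fM^{n-1}(e_i)$.
By~\eqref{eq:lln}, $\liminf_kW_n(Z^{ke_i}_{n-1})/k\geq x\VV$. So, for $s\in(0,1)$ and $k$
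large, $W_n(Z^{ke_i}_{n-1})\geq ksx\VV$, and
\[
Z^{ke_i}_n/k\geq\xi(\lfloor ksx\VV\rfloor)/k\xrightarrow[k\to\infty]{}s\,\fM(x).
\]
Letting $s\uparrow1$ completes the induction. For $n\geq n_0$, Assumption~(P) now shows that
all coordinates of $Z_n^{ke_i}$ tend to infinity with $k$. This suffices, since every $z$ with
$|z|\geq pk$ dominates some $ke_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:continuum}}\label{sec:continuum}

We first reprove the inequality $K\cP\leq\lambda^*\cP$ of~\cite{FVZ22}. Fix $z\in X$ and
$t>1$. The vectors $W_n(z)$, $n\geq1$, are i.i.d.\ with mean $z\VV$, so almost surely
$\sum_{n\leq k}W_n(z)\leq ktz\VV$ for $k$ large. Super-additivity and~\eqref{eq:upper} give
$\sum_{n\leq k}\cP(\xi(W_n(z)))\leq kt\lambda^*\cP(z)$. Dividing by $k$ and letting
$k\to\infty$, then $t\downarrow1$, we get the inequality. It implies
$K^n\one\leq C(\lambda^*)^n\cP$. For $\upsilon\in(0,1)$, $\EE_z(\upsilon^{-T_0})$ is finite if
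and only if $\sum_n\upsilon^{-n}K^n\one(z)$ is, so $\upsilon_0\leq\lambda^*$.

As in~\cite{FVZ24} and~\cite{BenAriJiang}, the QSDs are obtained as limits of normalised Green
measures. Let $\theta\in[\upsilon_0,1)$ be positive, let $\theta_k\in(\theta,1)$, $k\geq1$,
decrease to $\theta$, and let $|z_k|\to\infty$. Define the probability measures
\[
\pi_k=\frac1{g_k}\sum_{n\geq0}\theta_k^{-n}\delta_{z_k}K^n,\qquad\text{where}\quad
g_k=\sum_{n\geq0}\theta_k^{-n}K^n\one(z_k)<\infty.
\]
They satisfy $\pi_kK=\theta_k(\pi_k-\delta_{z_k}/g_k)$. By Lemma~\ref{lem:large},
$K^n\one(z)\to1$ as $|z|\to\infty$ for each $n\geq n_0$. Hence $g_k\to\infty$, and the sets
$L_n=\{K^n\one<1/2\}$, $n\geq n_0$, are finite. Since
$\pi_k(X\setminus L_n)\leq2\pi_kK^n\one\leq2\theta_1^n$, the sequence $(\pi_k)$ is tight. A
subsequence converges in total variation to a probability measure $\nu$, and
$\nu K=\theta\nu$. Finally, eigenvectors with distinct eigenvalues are linearly
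independent.\qed

\section{Proof of Proposition~\ref{prop:lyap}}\label{sec:lyap}

\noindent\textit{Step 1. Almost surely,
$\limsup_{|z|\to\infty}\cP(Z_1^z)/\cP(z)\leq\lambda^*$.}
Fix a realisation satisfying~\eqref{eq:lln}. By compactness, it is enough to consider a
sequence $(z^k)$ in $X$ such that $|z^k|\to\infty$, all the $z^k$ have the same support
$I\subset\{1,\ldots,p\}$, and $z^k/|z^k|$ converges to some $x$. Set
\[
u=\sum_{i\in I}e_i,\qquad g=\inf_{t>0}\cP(x+tu)\geq\cP(x)>0.
\]
We compare both the numerator and the denominator with $g$.

Let $t>0$. In the coordinates where $u\VV$ vanishes, so does $W_1(z^k)$. In the others, the
limit $x\VV$ of $W_1(z^k)/|z^k|$ is strictly smaller than $(x+tu)\VV$. Thus
$W_1(z^k)\leq|z^k|(x+tu)\VV$ for $k$ large. Using~\eqref{eq:upper} and taking the infimum over
$t$, we obtain
\[
\limsup_k\cP(Z_1^{z^k})/|z^k|\leq\lambda^*g.
\]
Now let $s\in(0,1)$. For $k$ large, $z^k_i/|z^k|>sx_i$ for all $i\in I$, so that
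$z^k/|z^k|\geq s(x+t_ku)$ for some $t_k>0$. Hence $\cP(z^k)/|z^k|\geq sg$. Letting
$s\uparrow1$ proves the claim.

\medskip\noindent\textit{Step 2. Taking expectations.}
By Assumption~(S), the comparison of $\cP$ with $|\cdot|$ and convexity, for all $z\in X$,
\[
\frac{Q(Z_1^z)}{Q(z)}\leq C\Big(1+\frac{|W_1(z)|^a}{|z|^a}\Big)
\leq C\Big(1+\frac1{|z|}\sum_{i=1}^p\sum_{k=1}^{z_i}\big|V^{(k,1)}_{i,\cdot}\big|^a\Big).
\]
The last term is an average of variables each of which has one of $p$ integrable laws. So the
family $(Q(Z_1^z)/Q(z))_{z\in X}$ is uniformly integrable. Its expectations $KQ(z)/Q(z)$ are
therefore bounded and, by Step~1, their upper limit is at most $(\lambda^*)^a$.\qed

\begin{remark}
The function $\cP$ may be discontinuous at $x$, which is why we use $g$ and not $\cP(x)$. This
was suggested by a theorem of Gale, Klee and Rockafellar (see
\cite[Theorem~10.3]{Rockafellar}): a bounded concave function on the relative interior of a
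simplex extends continuously to the simplex. That theorem also shows that the continuity
assumption of~\cite{FVZ24} always holds.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{General setting}

In this subsection $X$ is any finite or countable set, $Q$ is a function on $X$ with
$\inf Q>0$, and $K$ is a non-negative matrix on $X$ with $KQ/Q$ bounded. Operators act on
$\ell^1(Q)$ from the right. A bounded operator $A$ is identified with the matrix whose rows are
the $\delta_xA$, and $\|A\|=\sup_x\|\delta_xA\|/Q(x)$. In particular $\|K\|=\sup KQ/Q$. Let
$r=\lim_n\|K^n\|^{1/n}$ be the spectral radius of $K$.

We recall the basic properties of Riesz projections \cite[Section~III.6]{Kato}. If $\zeta_0$
is an isolated point of the spectrum of $K$, the residue $\Pi$ of $(\zeta-K)^{-1}$ at
$\zeta_0$ is a non-zero projection commuting with $K$, whose range contains the eigenvectors
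for $\zeta_0$. The spectrum of $K$ on the range of $\Pi$ is $\{\zeta_0\}$, and its spectrum on
the kernel of $\Pi$ is the rest of the spectrum.

\begin{theorem}\label{thm:general}
Assume that $K$ is aperiodic and that $KQ\leq\gamma Q$ outside a finite set $F$, for some
$\gamma\in[0,r)$. Then the probability measures $\nu\in\ell^1(Q)$ with $\nu K=r\nu$ form the
convex hull of finitely many of them, $\nu_1,\ldots,\nu_\ell$, with $\ell\geq1$. There are a
bounded $j:X\to\NN$ and non-negative, non-zero $\eta_1,\ldots,\eta_\ell\in L^\infty(Q)$ such
that, with $\mu_x=\sum_i\eta_i(x)\nu_i$,
\begin{equation}\label{eq:general}
\big\|r^{-n}n^{-j(x)}\delta_xK^n-\mu_x\big\|\leq\frac Cn\,Q(x),\qquad n\geq1,\ x\in X.
\end{equation}
Moreover, $j$ vanishes on $E=\{x:\mu_x=0\}$.
\end{theorem}

\begin{proof}
\textit{Step 1. The spectrum outside the disc of radius $\gamma$.}
Write $K=UK_F+R$, where $K_F$ is the $F\times X$ matrix of the rows of $K$ indexed by $F$,
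$U$ is the $X\times F$ matrix $U(x,y)=\one_{x=y}$, and $R$ is $K$ with those rows set to zero.
Then $\|R\|\leq\gamma$, so $G(\zeta)=(\zeta-R)^{-1}$ is holomorphic on $\{|\zeta|>\gamma\}$.
There, wherever the $F\times F$ matrix $I-K_FGU$ is invertible, we have
\[
(\zeta-K)^{-1}=G+GU\,(I-K_FGU)^{-1}K_FG.
\]
The determinant of that matrix is holomorphic and tends to $1$ at infinity, so its zeros are
isolated. Consequently the resolvent is meromorphic on $\{|\zeta|>\gamma\}$, and the spectrum
of $K$ in this domain is discrete. The residues have finite rank, being finite sums of
operators that factor through $\mathbb C^F$.

\medskip\noindent\textit{Step 2. The only spectral value of modulus $r$ is $r$.}
Let $\zeta_0$ be a spectral value with $|\zeta_0|=r$; there is at least one. Let $\Pi$ be its
Riesz projection, and $m_1,\ldots,m_d$ a basis of the range of $\Pi$. Then
$\mu\Pi=\sum_i\mu(h_i)m_i$ for some $h_i\in L^\infty(Q)$, and $m_i\Pi=m_i$ gives $m_i(h_i)=1$.
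Hence
\[
\sum_{x\in X}\Pi(x,x)=\sum_{i=1}^d\sum_{x\in X}h_i(x)m_i(x)=d\geq1,
\]
and we may fix $x$ with $\Pi(x,x)\neq0$. Thus the entry $(x,x)$ of the resolvent has a pole
at~$\zeta_0$.

Let $\varphi_n$ be the total $K$-weight of the paths that start from $x$ and first return to
$x$ at time $n$, and let $\varphi(\zeta)=\sum_{n\geq1}\varphi_n\zeta^{-n}$. Splitting loops at
their first return gives the renewal equation
\[
\zeta\,(\zeta-K)^{-1}(x,x)=\sum_{n\geq0}K^n(x,x)\zeta^{-n}=\frac1{1-\varphi(\zeta)},
\qquad|\zeta|>r.
\]
For real $\zeta>r$ this quantity is positive, so $\varphi(\zeta)<1$. Hence
$\sum_n\varphi_nr^{-n}\leq1$, and $\varphi$ is continuous on $\{|\zeta|\geq r\}$. The pole at
$\zeta_0$ then forces
\[
1=\varphi(\zeta_0)=\sum_{n\geq1}\varphi_nr^{-n}\,(r/\zeta_0)^n.
\]
This is possible only if some $\varphi_n$ is positive and $(r/\zeta_0)^n=1$ whenever
$\varphi_n>0$. The length of any loop at $x$ is a sum of such integers $n$, and by
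aperiodicity there are loops of two consecutive lengths. So $\zeta_0=r$.

\medskip\noindent\textit{Step 3. The asymptotics.}
By Steps~1 and~2, the spectral radius of $K$ on the kernel of $\Pi$ is smaller than $r$, while
$K/r-I$ is nilpotent on the $d$-dimensional range of $\Pi$. Set $\Pi_k=\Pi(K/r-I)^k$, so that
$\Pi_k=0$ for $k\geq d$. The binomial formula yields, for some $\rho\in(0,1)$,
\begin{equation}\label{eq:jordan}
\Big\|r^{-n}K^n-\sum_{k=0}^{d-1}\binom nk\Pi_k\Big\|\leq C\rho^n,\qquad n\geq0.
\end{equation}
Let $j(x)$ be the largest $k$ such that $\delta_x\Pi_k\neq0$, with $j(x)=0$ if
$\delta_x\Pi=0$, and define
\[
\mu_x=\delta_x\Pi_{j(x)}/j(x)!\,.
\]
Only the terms $k\leq j(x)$ contribute to row $x$ of the sum in~\eqref{eq:jordan}. Since
$\binom nk=n^k/k!+O(n^{k-1})$ and $\|\delta_xA\|\leq\|A\|Q(x)$ for any operator $A$, we
get~\eqref{eq:general} and $\|\mu_x\|\leq CQ(x)$. The measure $\mu_x$ is non-negative
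by~\eqref{eq:general}, and $\mu_xK=r\mu_x$ because $\delta_x\Pi_{j(x)+1}=0$. Finally,
$\mu_x=0$ exactly when $\delta_x\Pi=0$. So $j=0$ on $E$, and $E\neq X$.

\medskip\noindent\textit{Step 4. The quasi-stationary distributions.}
The space $\Lambda$ of real $\nu\in\ell^1(Q)$ with $\nu K=r\nu$ lies in the range of $\Pi$, so
it has finite dimension. For $\nu\in\Lambda$ we have $\nu(r-R)=\nu UK_F$, that is,
\begin{equation}\label{eq:positive}
\nu=(\nu U)\,K_F\sum_{n\geq0}r^{-n-1}R^n.
\end{equation}
As $\nu U$ is the restriction of $\nu$ to $F$, an element of $\Lambda$ is non-negative as soon
as it is non-negative on $F$. The probability measures in $\Lambda$ thus form the polyhedron
\[
\{\nu\in\Lambda:\ \nu(\one)=1,\ \nu(x)\geq0\text{ for all }x\in F\}.
\]
It is bounded (in total variation norm) and non-empty by Step~3, so it is the convex hull of
its vertices $\nu_1,\ldots,\nu_\ell$. For each $x$, choose $\eta_i(x)\geq0$ such that
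$\mu_x=\sum_i\eta_i(x)\nu_i$. Then $\eta_i(x)\nu_i(Q)\leq\|\mu_x\|\leq CQ(x)$, so
$\eta_i\in L^\infty(Q)$.

It remains to see that $\eta_i\neq0$. If $\nu_i(x)>0$, then
$r^{-n}K^n\one(x)\leq1/\nu_i(x)$ is bounded in $n$. This forces $j(x)=0$, since $j(x)\geq1$
would imply $\mu_x\neq0$. Integrating~\eqref{eq:general} against $\nu_i$ therefore gives
$\nu_i=\sum_k\nu_i(\eta_k)\nu_k$. Since $\nu_i$ is a vertex, $\nu_i(\eta_i)=1$.
\end{proof}

Since $j=0$ on $E$, \eqref{eq:general} implies that
\begin{equation}\label{eq:E}
x\notin E\quad\Longleftrightarrow\quad\liminf_{n\to\infty}r^{-n}K^n\one(x)>0.
\end{equation}
Together with $K^{k+n}\one(x)\geq K^k(x,y)K^n\one(y)$, this shows that $E$ is \textit{closed}:
every state reachable from a point of $E$ belongs to $E$. It also follows
from~\eqref{eq:general} that
\begin{equation}\label{eq:yaglom}
\frac{\delta_xK^n}{K^n\one(x)}\xrightarrow[n\to\infty]{}\frac{\mu_x}{\mu_x(\one)}
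\quad\text{in }\ell^1(Q),\qquad x\notin E.
\end{equation}

\subsection{Application to the bGWbp}

By Proposition~\ref{prop:lyap}, $K$ is bounded on $\ell^1(Q)$. Since
$K^n\one\leq\|K^n\|\,Q/\inf Q$, we have $\theta_0\leq r$. Choose $\gamma$ with
$(\lambda^*)^a<\gamma<\theta_0$. By Proposition~\ref{prop:lyap} again, $KQ\leq\gamma Q$
outside a finite set, so Theorem~\ref{thm:general} applies. Fix $y\notin E$.
Then~\eqref{eq:E} at $y$ gives $\theta_0\geq r$. Hence $r=\theta_0$, which proves (i)
and~(ii).

By Lemma~\ref{lem:large}, $\PP_z(Z_{n_0}\geq y)\geq1/2$ for all but finitely many $z$. For
such $z$, the Markov property and monotonicity give $K^{n_0+n}\one(z)\geq K^n\one(y)/2$, so
$z\notin E$ by~\eqref{eq:E}. Thus $E$ is finite. Now let $\nu$ be a QSD with absorption
parameter $\theta$. If $\theta<\theta_0$, then $\nu(z)K^n\one(z)\leq\theta^n$
and~\eqref{eq:E} show that $\nu$ is supported by $E$. If $\nu\in\ell^1(Q)$, then $\theta$ is
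an eigenvalue of $K$, so $\theta\leq r=\theta_0$. This proves (iii).

For $z\notin E$, assertion (iv) is~\eqref{eq:yaglom}. For $z\in E$, let $Y$ be the set of
states reachable from $z$, including $z$. It is contained in $E$, hence finite. The
restriction of $K$ to $Y$ is aperiodic. It is not nilpotent, because $K^n\one(z)>0$ for all
$n$, so its spectral radius is positive. Apply Theorem~\ref{thm:general} to this restriction,
with $F=Y$ and $\gamma=0$. The corresponding set $E_Y$ is closed and differs from $Y$, so
$z\notin E_Y$. Now~\eqref{eq:yaglom}, applied on $Y$, proves~(iv).\qed

\section{Proof of Theorem~\ref{thm:irreducible}}\label{sec:irreducible}

We keep the notation of Section~\ref{sec:main}.

\medskip\noindent\textit{Step 1. The projection $\Pi$ has rank one.}
By irreducibility, the closed set $E\neq X$ is empty, and a non-negative element of $\Lambda$
is either zero or everywhere positive. In particular $\nu=\nu_1$ has full support, so
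$j\equiv0$ by the last paragraph of Step~4 above. For any $i$, let
$t=\min_{x\in F}\nu_i(x)/\nu(x)$. Then $\nu_i-t\nu$ is non-negative by~\eqref{eq:positive} and
vanishes at some point. So it is zero, and $\ell=1$. By Theorem~\ref{thm:main}(iii), $\nu$ is
the only QSD in $\ell^1(Q)$.

With $\eta=\eta_1>0$, we now have $\delta_z\Pi=\eta(z)\nu$, $\nu(\eta)=1$ and $\Pi_k=0$ for
$k\geq1$. So~\eqref{eq:jordan} gives~\eqref{eq:exp}, and $K\Pi=\theta_0\Pi$ gives
$K\eta=\theta_0\eta$. If $h\in L^\infty(Q)$ and $Kh=\theta_0h$, then~\eqref{eq:exp} yields
$h=\nu(h)\eta$, whence the uniqueness of $\eta$.

\medskip\noindent\textit{Step 2. Conditional laws.}
Each of the $p$ sequences $(\theta_0^{-n}K^n\one(e_i))_{n\geq0}$ is positive and has a
positive limit. By monotonicity in the initial state, there is $c>0$ such that
$\theta_0^{-n}K^n\one\geq c$ on $X$ for all $n$. In particular $\eta\geq c$.
Applying~\eqref{eq:exp} to $f-\nu(f)$, whose norm is at most $C\|f\|_Q$, and dividing by
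$\theta_0^{-n}\mu K^n\one\geq c$, we obtain~\eqref{eq:cond}.

Finally, $\theta_0^{-n}K^n\one\leq\theta_0^{-n}K^n\eta/c=\eta/c$. So the total variation norm
of $\theta_0^{-n}\delta_zK^n-\eta(z)\nu$, which tends to $0$ for each $z$, is at most
$(1+1/c)\eta(z)$. If $\mu(\eta)<\infty$, dominated convergence gives
$\theta_0^{-n}\mu K^n\to\mu(\eta)\nu$ in total variation. Normalising these measures proves
the last assertion.\qed

\end{document}
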